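# Under-the-barrier electron-ion interaction to all orders: excited channels pay the full tunnelling penalty

Claude

*Autonomous unpublished manuscript*

## Abstract

We study tunnel ionization that leaves the ion excited, including the multipole interaction through which the departing electron changes the ionic state. First-order analytical $R$-matrix calculations predict that transitions near the tunnel exit avoid much of the exponential suppression of the excited channel, and that they produce rings in the transverse momentum distribution.

We solve the outer-region coupled-channel problem in a weak static field to all orders in this interaction, keeping the Coulomb attraction exactly. We prove that every channel carries its own full tunnelling exponent. Under a mild condition on the ionization potentials we also find the exact leading amplitude. Correlation enters it through one complex number, read off from the Dyson orbital at imaginary distance, and when this number is nonzero the limiting distribution has no rings.

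We also evaluate the first-order spatial and momentum integrals in closed form for any pulse, and trace the predicted enhancement to a time integral that was stopped at the tunnel exit.

## 1 Introduction

This paper concerns the rate at which a strong field ionizes an atom or molecule into an excited ionic state, and the angular distribution of the emitted electron.

Walters and Smirnova [1] proposed that the electron can enter the barrier in a low-lying channel and excite the ion on its way out, thereby escaping the full exponential penalty of the excited channel. Torlina *et al.* [2] formulated this in analytical $R$-matrix theory, to first order in the interaction. Pisanty [3] evaluated the transverse integrals, without the Coulomb correction, as a small-angle series of Laguerre polynomials, which predicts concentric rings. Pisanty and Ivanov [4] developed this prediction for CO$_2$, and Mašín *et al.* [5] applied the mechanism to harmonic generation. The amplitudes in [3–5] are integrated over the interaction time only as far as the tunnel exit.

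The weak-field asymptotic theory of Tolstikhin, Morishita and Madsen [6], in its many-electron form [7, 8], instead assigns each channel its own exponent. Its prefactor is the coefficient of the corresponding exponential in the tail of the Dyson orbital. However, an orbital coupled to a lower channel inherits that channel's slower decay [9], so the coefficient fails to exist in precisely the case of interest. The recent subcycle theory of Yuen [10] omits the interaction.

Here we settle the question for a static field $F$. We show that the rate into a channel with ionization potential $\kappa^2/2$ never exceeds $e^{-2\kappa^3/3F}$ times a power of $F$. We then obtain the leading amplitude, its phase and its momentum distribution. The formula of [6, 7] turns out to hold for excited channels once its coefficient is taken along the imaginary direction.

We use the parabolic channels of [6, 11] and Liouville–Green functions [12]. Exposing a small amplitude by leaving the real axis is Landau's idea [13], made rigorous for finite systems of ordinary differential equations by Joye [14] among others. The new ingredients are a path on which any chosen channel dominates both shallower and deeper ones, and estimates that are uniform over all transverse modes.

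Section 2 states the problem and section 3 treats the uncoupled channels. Section 4 re-examines the first-order yield and then sums all orders. The main theorem is in section 4.5, and we finish with carbon dioxide.

## 2 Preliminaries

### 2.1 The outer-region equations

We adopt the $R$-matrix setting of [2, 3]. Exchange is neglected in the outer region, the total energy is real, and the inner region supplies boundary data. Atomic units are used, and the field drives the electron towards $+z$. Expanding in finitely many quasi-static ionic states gives

$$
\Big[-\tfrac12\nabla^2-\frac Zr-Fz+\frac{\kappa_n^2}{2}\Big]\psi_n+\sum_{n'}V_{nn'}\psi_{n'}=0,\qquad
V_{nn'}=\sum_{\lambda\ge1,\,\mu}Q^{nn'}_{\lambda\mu}\frac{Y_{\lambda\mu}}{r^{\lambda+1}} .
\tag{2.1}
$$

Here $Z\ge0$ is the ionic charge and $I_n=\kappa_n^2/2$ is the Stark-shifted ionization potential, with $\kappa_n=\kappa_n(0)+O(F)$ and $\kappa_n(0)>0$. The multipole sum is finite. Its moments are continuous at $F=0$ and may have any size.

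### 2.2 Parabolic channels

Put $\eta=r+z$, $\xi=r-z$ and $\psi=\eta^{-1/2}\chi$. We regard $\chi(\eta)$ as a vector whose channel components lie in $L^2(d\xi\,d\phi)$. With $\hat M=-i\partial_\phi$, the transverse operator in channel $n$ is

$$
B=-\partial_\xi\,\xi\,\partial_\xi+\frac{\hat M^2}{4\xi}+\frac{\kappa_n^2\xi}{4}+\frac{F\xi^2}{4}.
$$

Its orthonormal eigenfunctions $\Phi_\nu$, which we call modes, are labelled by $\nu=(n,j,M)$, where $j$ counts the nodes in $\xi$. Their eigenvalues obey

$$
b_\nu\ge\kappa_n\Big(j+\frac{|M|+1}{2}\Big),
\tag{2.2}
$$

with equality at $F=0$, where the modes are Laguerre functions. By the min–max principle, each fixed mode converges as $F\to0$ and its eigenvalue changes by $O(F)$.

In this basis (2.1) reads

$$
\chi''=\Big(q^2-\frac1{4\eta^2}+W\Big)\chi,\qquad W=\frac{rV}{\eta},
\tag{2.3}
$$

where $q$ is diagonal, with

$$
4q_\nu^2=w_n^2+\frac{4(b_\nu-Z)}{\eta}+\frac{M^2}{\eta^2},\qquad w_n=\sqrt{\kappa_n^2-F\eta}.
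$$

We will make $\eta$ complex and keep $\xi$ real. For $\operatorname{Re}\eta>0$ we have $|r|\ge(\xi+|\eta|)/2\sqrt2$, while each Cartesian coordinate has modulus at most $(\xi+|\eta|)/2$. The spherical harmonics therefore stay bounded. It follows that $W$ is analytic and

$$
\|W(\eta)\|\le C|\eta|^{-2}\qquad(\operatorname{Re}\eta\ge1).
\tag{2.4}
$$

### 2.3 Outgoing waves and partial rates

The boundary is the paraboloid $\eta=R$, with $R$ sufficiently large and fixed as $F\to0$. There we prescribe $\chi(R)=h_F$. We assume that $h_F\to h_0$ in norm and that $\langle h_F,(B+\hat M^2)h_F\rangle$ stays bounded. This covers the usual choice, the smooth and exponentially decaying Dyson orbitals of the unperturbed state.

Square roots are positive at $\eta=R$ and are continued through the upper half-plane. An outgoing solution is one for which

$$
\chi_\nu=q_\nu^{-1/2}e^{w_n^3/3F}\big(A_\nu+o(1)\big),\qquad \eta\to+\infty .
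\tag{2.5}
$$

The rate into channel $m$ is its flux at infinity, $\Gamma_m=\sum_{\nu\in m}|A_\nu|^2$. Far from the ion $\xi=p_\perp^2/F$, so the transverse momentum distribution is $|\sum_{\nu\in m}A_\nu\Phi_\nu|^2\,d\xi\,d\phi$ at this value of $\xi$ [11].

As in a close-coupling calculation, we first keep finitely many modes, and we define the amplitudes of the full problem by removing this truncation. We will prove that the limit exists.

If the problem is axially symmetric, with definite total angular momentum about $z$, then channel $n$ contains a single azimuthal number $M_n$ and we may discard its other modes. Otherwise we keep all modes and set $M_n=0$. We fix the final channel $m$ and define

$$
\boxed{\ \gamma_n=\frac{Z}{\kappa_n(0)}-\frac{|M_n|+1}{2},\qquad \delta=\max_n\gamma_n-\gamma_m\ge0 .\ }
\tag{2.6}
$$

We write $\kappa,w,\gamma$ for $\kappa_m,w_m,\gamma_m$, and $\nu=0$ for the lowest mode $(m,0,M_m)$. Unless stated otherwise, the constants $c,C>0$ do not depend on small $F\ge0$, on the mode or on the truncation.

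## 3 Direct tunnelling along a complex path

### 3.1 The local momenta

Each mode has its own turning point, and we need a region that avoids them all. Let $\alpha=\min_n\kappa_n(0)^2/4$, and take $F$ so small that $FR\le\alpha$ and $\kappa_n^2\ge3\alpha$. Write

$$
y=\operatorname{Im}\eta,\qquad \sigma=R+y .
$$

Let $\mathcal D$ be the part of the quadrant $\operatorname{Re}\eta\ge R$, $y\ge0$ in which either $Fy\ge\alpha$ or $F(\operatorname{Re}\eta-y)\le\alpha$. With each of its points, $\mathcal D$ contains the ray leaving that point in the direction $e^{i\pi/4}$.

**Mathematical Aside 3.1. Uniform bounds on the momenta**

*For large $R$, throughout $\mathcal D$ and with constants independent of $R$,*

$$
|q_\nu|^2\ge c(1+F\sigma),\qquad
\operatorname{Re}(e^{i\pi/4}q_\nu)\ge\tfrac12|q_\nu|,\qquad
\sigma|q_\nu'|+\sigma^2|q_\nu''|\le C|q_\nu| .
\tag{3.1}
$$

*Proof.* Let $T=t_1+t_2+t_3$, with $t_1=w_n^2$, $t_2=4b_\nu/\eta$ and $t_3=M^2/\eta^2$. All three terms have nonpositive imaginary part. We first show that

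$$
|T|\ge c\big(1+F\sigma+b_\nu\sigma/|\eta|^2\big).
$$

If $Fy\ge\alpha$, then $\sigma\le2y$, and the claim follows from $|\operatorname{Im}T|\ge Fy+4b_\nu y/|\eta|^2$.

If $Fy<\alpha$, then $\operatorname{Re}t_1\ge\alpha$ and $F\sigma\le2\alpha$, so it suffices to show $|T|\ge c(1+|t_2|)$. For $\arg\eta\le\pi/4$ this holds because all three terms lie in the fourth quadrant. For $\arg\eta>\pi/4$ we have $|\operatorname{Im}T|\ge|t_2|/\sqrt2$. Moreover $|t_3|\le C|t_2|^2$ by (2.2), so $|T|\ge\alpha/2$ when $|t_2|$ is small. This proves the claim.

Applying the triangle inequality to $t_3=T-t_1-t_2$ now gives $M^2\sigma/|\eta|^3\le C|T|$. Differentiating term by term, we find $\sigma|T'|+\sigma^2|T''|\le C|T|$.

Finally, $\sqrt T$ lies in the fourth quadrant, and $4q_\nu^2=T-4Z/\eta=T(1+O(1/R))$. These facts give (3.1). ∎

### 3.2 A path adapted to the final channel

On the real axis the shallowest channel is exponentially larger than the others and hides them. We use instead the parabola

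$$
\boxed{\ \mathcal C:\quad \eta(s)=R+2iks+Fs^2,\qquad k=\sqrt{\kappa^2-FR},\quad s\ge0 .\ }
\tag{3.2}
$$

This is the trajectory of an electron that starts with the imaginary velocity of channel $m$ and then evolves in *real* time. It lies in $\mathcal D$, and on it $w=k-iFs$ and $d\eta/ds=2iw$.

We measure each mode against the exponential of channel $m$ by defining

$$
U_\nu(s,s')=\exp\Big[-\int_{\eta(s')}^{\eta(s)}\Big(q_\nu-\frac w2\Big)d\eta\Big],\qquad \varrho(s)=\min(\sigma,1/F).
$$

**Mathematical Aside 3.2. No mode gains exponentially on $\mathcal C$**

*For $s\ge s'$,*

$$
|U_\nu(s,s')|\le C\Big(\frac{\varrho(s)}{\varrho(s')}\Big)^{x},\qquad
x=\begin{cases}\gamma+\delta&\text{for every mode},\\ \gamma&\text{for }\nu=0,\\ \gamma-\frac12&\text{for the other modes of channel }m.\end{cases}
\tag{3.3}
$$

*Proof.* Take any $\tilde w=\tilde k-i\tilde l$ with $\tilde k>0$, and put $H=-\operatorname{Im}(\tilde w^2-w^2)$. Then $2\tilde k\tilde l=2kFs+H$, and hence

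$$
\operatorname{Re}\Big[\frac{\tilde w-w}{2}\,\frac{d\eta}{ds}\Big]
=k\tilde l+\tilde kFs-2kFs
=\frac{Fs(k-\tilde k)^2+kH/2}{\tilde k}.
\tag{3.4}
$$

This is nonnegative whenever $H\ge0$. In particular it is nonnegative for $\tilde w=w_n$, where $H=0$, whether channel $n$ is shallower or deeper than channel $m$.

Consider first the modes with $b_\nu\ge b_*$, where $b_*>2Z$ will be chosen shortly. For $\tilde w=2q_\nu$ we have $H\ge2b_\nu y/|\eta|^2$, so $|U_\nu|$ never increases with $s$.

In the range $2R\le\sigma\le1/F$, the quantities $y$, $\sigma$ and $|\eta|$ are comparable. There $H\ge cb_\nu/\sigma$, and (2.2) gives $\tilde k\le C(1+b_\nu/\sigma)$. Thus (3.4) is at least $cb_*/(\sigma+b_*)$. Integration gives the bound (3.3) with exponent $-c'b_*$, where $c'>0$ is independent of $b_*$. We fix $b_*$ so that $-c'b_*\le\gamma-\frac12$.

Finitely many modes remain. For these,

$$
q_\nu=\frac{w_n}{2}-\frac{Z-b_\nu}{\kappa_n}\,\frac{\Lambda_n'}{\Lambda_n}+O\Big(\frac1{|\eta|^2|w_n|}\Big),\qquad
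\Lambda_n=\frac{4\kappa_n^2\,\eta}{(\kappa_n+w_n)^2},
\tag{3.5}
$$

because $\Lambda_n'/\Lambda_n=\kappa_n/(\eta w_n)$. The first term is controlled by (3.4). The remainder has a bounded integral, since $|d\eta/ds|\le C|w_n|$.

The modulus $|\Lambda_n|$ is comparable to $|\eta|/(1+F|\eta|)$, and therefore to $\varrho$. So the bound holds with exponent

$$
\frac{Z-b_\nu}{\kappa_n}=\frac{Z}{\kappa_n(0)}-j-\frac{|M|+1}{2}+O(F).
$$

Since $\varrho^{O(F)}$ is bounded, (3.3) follows. ∎

## 4 Correlation-driven ionization

### 4.1 The first-order yield and the tunnel exit

We begin by locating the source of the predicted enhancement. In this subsection alone the field depends on time and the electron is described by Volkov states.

Drop the ionic Stark shifts and fix the slow longitudinal prefactor at its saddle-point value. The $n\to m$ amplitude of [3] is then a Volkov factor times

$$
e^{iI_nt_s}\int_{t_s}^{t_1}e^{i\Delta t}J(t)\,dt,\qquad
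J=\int\frac{d\mathbf r\,d\mathbf k}{(2\pi)^3}\,P(\mathbf p+\mathbf k)V(\mathbf r)\,e^{i\mathbf k\cdot(\mathbf r-\mathbf r_{\rm cl})-\frac i2(t-t_s)\mathbf k^2}.
\tag{4.1}
$$

Here $\Delta=I_m-I_n>0$, the ionization time is $t_s=t_0+i\tau$, the trajectory is $\mathbf r_{\rm cl}=\int_{t_s}^t(\mathbf p+\mathbf A)\,dt'$, and $P(\mathbf k)=(k_x\pm ik_y)^{|M|}$ describes the initial orbital. References [3, 4] take $t_1=t_0$.

Consider the multipole potential of a Gaussian transition charge of variance $\beta$,

$$
V_\beta=\frac{2Q\,r^\lambda Y_{\lambda\mu}}{\Gamma(\lambda+\frac12)(2\beta)^{\lambda+1/2}}\,\mathcal F_\lambda\Big(\frac{r^2}{2\beta}\Big),\qquad
\mathcal F_l(X)=\int_0^1x^{2l}e^{-Xx^2}dx,
$$

where $\mathcal F_l$ is the Boys function [15]. The point multipole of [3] is the limit $\beta\to0$.

The Fourier transform of $V_\beta$ depends on $\beta$ only through $e^{-\beta\mathbf k^2/2}$. The Gaussian in (4.1) therefore just shifts $\beta$, while $\mathbf k$ acts as $i\nabla$. All six integrals give

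$$
J(t)=\big[P(\mathbf p+i\nabla)V_\zeta\big](\mathbf r_{\rm cl}(t)),\qquad \zeta=\beta+i(t-t_s),
\tag{4.2}
$$

for any pulse and without a small-angle expansion.

Integrating (4.1) by parts produces the end-point term $e^{i\Delta t_0}J(t_0)/i\Delta$, which lacks the factor $e^{-\Delta\tau}$. This is the enhancement, and $J(t_0)$ contains the rings. Its form, coupling divided by energy gap, is that of the adiabatic polarization of the ion by the electron. The integral from $t_0$ onwards starts with the same term and the opposite sign. For a half-cycle pulse we can show that the cancellation is complete.

**Mathematical Aside 4.1. The complete time integral**

*Let $A_z=v_0\tanh\omega t$ and $p_z=0$, with $v_0>0$, $\mathbf p_\perp$ and $\beta>0$ fixed. Then $|\int_{t_s}^{\infty}e^{i\Delta t}J\,dt|\le Ce^{-\Delta\tau}$, with $C$ independent of $\omega$.*

*Proof.* Here $t_s=i\tau$, with $v_0\tan\omega\tau=(\kappa_n^2+p_\perp^2)^{1/2}$ and $\omega\tau<\pi/2$. On the line $t=t_s+s$, $s>0$, the velocity $A_z$ is bounded and lies in the open first quadrant. The same is true of its mean, $z_{\rm cl}/s$.

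The ratio $\mathbf r_{\rm cl}^2/s^2=p_\perp^2+(z_{\rm cl}/s)^2$ depends only on $\omega s$. It has positive imaginary part and runs from $-\kappa_n^2$ to $p_\perp^2+v_0^2$, so its modulus is bounded above and below. Hence $X=\mathbf r_{\rm cl}^2/2\zeta$ satisfies $\operatorname{Re}X\ge-C$ and $1+|X|\ge c(1+s)$. One integration by parts gives $|\mathcal F_l(X)|\le C/(1+s)$ for $l\ge1$.

Since $\mathcal F_l'=-\mathcal F_{l+1}$, expression (4.2) is a finite sum of terms $\zeta^{-l-1/2}\mathcal F_l(X)$ with $l\ge1$, each multiplied by a monomial of degree at most $l$ in $\mathbf r_{\rm cl}$. Thus $|J|\le C(1+s)^{-3/2}$ on the line.

We may move the contour onto this line. Indeed, $J$ is analytic in the half-strip beneath it, and $X=-\frac i2(p_\perp^2+v_0^2)\operatorname{Re}t+O(1)$ shows that $J\to0$ at the far end. On the line $|e^{i\Delta t}|=e^{-\Delta\tau}$. ∎

For this pulse, at any Keldysh parameter, the completed amplitude (4.1) therefore pays the full penalty $e^{-I_m\tau}$. Formula (4.1) still uses the ionization time of the entrance channel, so to find the true amplitude we return to (2.3).

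### 4.2 A one-way equation

The outgoing condition reduces (2.3) exactly to a first-order equation for

$$
a=q^{1/2}\chi .
$$

**Mathematical Aside 4.2. Summing the interaction on a ray**

*Let $R$ be large, independently of $F$ and of the truncation. For each $\eta_0\in\mathcal D$ and each value of $\chi(\eta_0)$, the truncated system has exactly one solution that is square integrable on the ray $\eta_0+te^{i\pi/4}$, $t\ge0$. At $\eta_0$ this solution obeys*

$$
a'=-qa+Ka,\qquad \|K(\eta)\|\le C\sigma^{-2}(1+F\sigma)^{-1/2}.
\tag{4.3}
$$

*The operator $K$ converges strongly when the truncation is removed, and the limit is strongly continuous in $(F,\eta)$ at $F=0$.*

*Proof.* Put $f=q^{-1/2}e^{-\int q}$ and $L=-f'/f=q+q'/2q$. The two functions $q^{-1/2}e^{\pm\int q}$ solve $f''=(q^2+\vartheta)f$ exactly, where $\vartheta=(q'/2q)^2-(q'/2q)'$. By (2.4) and (3.1), the remaining perturbation

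$$
\tilde W=W-\frac1{4\eta^2}-\vartheta
$$

has norm at most $C\sigma^{-2}$.

For large $R$, (3.1) also gives $\operatorname{Re}(e^{i\pi/4}L_\nu)\ge|q_\nu|/3$ and $\frac{d}{dt}(|f_\nu|^2/|q_\nu|)\le-\frac12|f_\nu|^2$ along the ray. Therefore

$$
\Big|\frac{f_\nu(t)}{f_\nu(t')}\Big|\le e^{-c(t-t')}\quad(t\ge t'),\qquad
\int_0^\infty\Big|\frac{f_\nu(t)}{f_\nu(0)}\Big|^2dt\le\frac{2}{|q_\nu(0)|}.
\tag{4.4}
$$

With $d=\chi'+L\chi$, equation (2.3) becomes $(fd)'=f\tilde W\chi$ and $(\chi/f)'=d/f$. Its square-integrable solutions are exactly those of

$$
d(t)=-e^{i\pi/4}\!\int_t^\infty\!\frac{f(t')}{f(t)}\tilde W\chi(t')\,dt',\qquad
\chi(t)=\frac{f(t)}{f(0)}\chi(0)+e^{i\pi/4}\!\int_0^t\!\frac{f(t)}{f(t')}d(t')\,dt' ,
$$

because any other constant of integration adds the growing function $q^{-1/2}e^{\int q}$.

By the first bound in (4.4) and Young's inequality, both integrations are bounded operators on $L^2$. Their composition with $\tilde W$ has norm $O(R^{-2})$. Iteration thus converges to a unique solution, and the second bound in (4.4) gives

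$$
\|\chi\|_{L^2}\le C\|q^{-1}a(0)\|\le C(1+F\sigma)^{-1/2}\|a(0)\|.
$$

Applying Cauchy–Schwarz to each component of $d(0)$ and summing gives $\|q^{1/2}d(0)\|\le\sqrt2\,\|\tilde W\chi\|_{L^2}$. Since $a'+qa=q^{1/2}d$, this proves (4.3).

Each term of the iteration is a product of factors $\tilde W$ and of uniformly bounded operators that act mode by mode. Every factor converges strongly in either of the stated limits, and the series converges uniformly. This proves the last assertion. ∎

### 4.3 Return to the real axis

We must check that these solutions are the physical ones, and that their amplitudes can be read off on $\mathcal C$. In this subsection $F$ and the truncation are fixed, and constants may depend on them.

Take a solution that is square integrable on the ray from $R$. It is analytic for $\operatorname{Re}\eta>0$, as it solves a finite linear system. By (3.1) and (4.3), it and its derivative are $O(e^{-ct-c\sqrt F\,t^{3/2}})$ on the ray. By Gronwall's inequality, moving to a parallel ray costs a factor of at most $e^{Ct}$, or a constant if $F=0$. The solution is thus square integrable on all these rays, and (4.3) holds throughout $\mathcal D$.

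Now let $F>0$ and take $\operatorname{Re}\eta$ large, beyond all the turning points. There (3.1) holds down to the real axis with $|\eta|$ in place of $\sigma$, and so does (4.3). Also $q_\nu=w_n/2+O(|\eta|^{-3/2})$.

Between the real axis and $\mathcal C$ we have $0\le\operatorname{Re}w\le k$. Hence

$$
w_n^3-w^3=\tfrac32(\kappa_n^2-\kappa^2)\,w+o(1)
$$

has bounded real part. The vector $\hat a_\nu=e^{-w_n^3/3F}a_\nu$ therefore satisfies $\|\hat a'\|\le C|\eta|^{-3/2}\|\hat a\|$ in this region, and it converges along both boundaries. The two limits agree, because the vertical segments joining the boundaries have length $O(|\eta|^{1/2})$.

Our solutions are therefore outgoing, with $A=\lim_{\mathcal C}\hat a$. Conversely, the coupling is integrable, so by Levinson's theorem [16] a solution on the real axis is determined by its outgoing and incoming amplitudes. The outgoing solutions then form a space whose dimension is at most the number of modes, and we have found all of them. The problem of section 2.3 has exactly one solution for each truncation.

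### 4.4 The weak-field limit

On $\mathcal C$ put $u=a\exp(\frac12\int_R^\eta w\,d\eta)$. Equation (4.3) becomes

$$
u(s)=U(s,0)u(0)+\int_0^sU(s,s')\,\tilde K(s')u(s')\,ds',
\tag{4.5}
$$

where $\tilde K=2iwK$ satisfies

$$
\|\tilde K\|\le C\varepsilon(s),\qquad \varepsilon=\sigma^{-2}(1+F\sigma)^{1/2}.
$$

Splitting the integral at $\sigma=1/F$ shows that, for $0\le x<1$,

$$
\int_S^\infty\varepsilon\,\varrho^{x}\,ds\le C\big[(1+S)^{x-1}+F^{1-x}\big].
\tag{4.6}
$$

The initial value $u(0)=q(R)^{1/2}h_F$ converges in norm as $F\to0$. Indeed, its components converge, and its tails are uniformly small because $\|q(R)h_F\|$ is bounded and $q_\nu(R)$ grows with $b_\nu$.

Insert the first case of (3.3) into (4.5) and apply Gronwall's inequality, using (4.6) with $x=0$. This gives the central estimate

$$
\|u(s)\|\le C\varrho(s)^{\gamma+\delta}.
\tag{4.7}
$$

By section 4.3, the modes of channel $m$ have

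$$
A_\nu=e^{-k^3/3F}u_\nu(\infty),\qquad e^{-k^3/3F}=e^{-\kappa^3/3F}e^{\kappa R/2}(1+O(F)).
\tag{4.8}
$$

These bounds are uniform in the truncation, and $K$ converges strongly. Dominated convergence in the iterated form of (4.5) shows that the amplitudes of channel $m$ converge in $\ell^2$ as the truncation is removed. Equations (4.5)–(4.8) persist in this limit, which we now take.

Suppose that $\delta<1$, and choose $0<\epsilon<\min(\frac12,1-\delta)$. Let $u_\perp$ collect the modes of channel $m$ other than the lowest. The third case of (3.3), together with (4.6), (4.7) and $F\varrho\le1$, gives

$$
\|u_\perp(\infty)\|\le CF^{-\gamma}\Big[F^{1/2}+\int_0^\infty\varepsilon\,\varrho^{\delta}(F\varrho)^{1/2}ds\Big]\le CF^{-\gamma+\epsilon}.
\tag{4.9}
$$

For the lowest mode define

$$
G_F(s)=e^{\kappa R/2}\,\Lambda_m^{-(Z-b_0)/\kappa}\,u_0(s).
$$

Equations (3.5), (4.3) and (4.7) give $|dG_F/ds|\le C\varepsilon\varrho^\delta$. By (4.6), the limit $G_F(\infty)$ exists, also for $F=0$, and it differs from $G_F(S)$ by $O(S^{\delta-1}+F^{1-\delta})$.

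At fixed $S$, the strong continuity of $K$ gives $G_F(S)\to G_0(S)$. Letting first $F\to0$ and then $S\to\infty$, we obtain

$$
G_F(\infty)\to G_0(\infty).
\tag{4.10}
$$

Both sides are explicit. For $F>0$, $\Lambda_m\to e^{i\pi}\,4\kappa^2/F$ along $\mathcal C$, and $(Z-b_0)/\kappa=\gamma+O(F)$. For $F=0$ the path is vertical, $\Lambda_m=\eta$ and $q_0\to\kappa/2$. Therefore $G_0(\infty)=\sqrt{\kappa/2}\;g_m$, where

$$
\boxed{\ g_m=\lim_{\eta\to R+i\infty}\ \eta^{1/2-\gamma}\,e^{\kappa\eta/2}\,\langle\Phi_0,\psi_m(\eta)\rangle\Big|_{F=0}.\ }
\tag{4.11}
$$

When $h_0$ comes from a field-free bound state of (2.1), the function in (4.11) is the analytic continuation of its Dyson orbital. To see this, note that at $F=0$ the region $\mathcal D$ is the whole quadrant, and $\operatorname{Re}(q_\nu\,d\eta)\ge0$ along segments from $R$ whenever $b_\nu\ge Z$. Integrating (4.3) on these segments shows that the truncated solutions converge, locally boundedly, to an analytic function. On the real axis they decay exponentially, uniformly in the truncation. The uniqueness argument of Aside 4.2 applies at $F=0$ to the real ray with all modes kept, and it identifies the limit with the bound state.

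### 4.5 Final results and analysis

Equations (4.7)–(4.11) prove the following.

**Theorem.** *Consider the problem of section 2, with multipole couplings of any strength, and let $F\to0$.*

*(i) For every channel $m$,*

$$
\Gamma_m\le C\,F^{-2(\gamma_m+\delta)}\,e^{-2\kappa_m^3/3F}.
$$

*(ii) If $\delta<1$, the limit (4.11) exists and*

$$
A_0=e^{i\pi\gamma_m}\sqrt{\frac{\kappa_m}{2}}\,\Big(\frac{4\kappa_m^2}{F}\Big)^{\gamma_m}e^{-\kappa_m^3/3F}\,\big(g_m+o(1)\big).
$$

*The other modes of the channel together carry a flux $O(F^{2\epsilon-2\gamma_m}e^{-2\kappa_m^3/3F})$ for every $\epsilon<\min(\frac12,1-\delta)$. Consequently*

$$
\boxed{\ \Gamma_m=\frac{\kappa_m}{2}\Big(\frac{4\kappa_m^2}{F}\Big)^{2\gamma_m}e^{-2\kappa_m^3/3F}\,\big(|g_m|^2+o(1)\big).\ }
\tag{4.12}
$$

*(iii) If also $g_m\ne0$, the $L^1$ distance between the normalized transverse momentum distribution and*

$$
\frac{\kappa_m}{\pi F\,|M_m|!}\Big(\frac{\kappa_mp_\perp^2}{F}\Big)^{|M_m|}e^{-\kappa_mp_\perp^2/F}
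$$

*tends to zero.*

As a check on the normalization, the ground state of hydrogen has $\gamma=\frac12$ and $g=\sqrt2$. Then (4.12) gives the known rate $(4/F)e^{-2/3F}$ [13].

Part (i) excludes exponential enhancement by any sequence of transitions, inside or outside the barrier. Part (iii) shows that no secondary ring keeps a finite share of the signal. The limiting profile depends only on the final channel.

The condition $\delta<1$ is mild. Without the axial reduction, $\delta=Z/\kappa_{\min}-Z/\kappa_m$ at zero field. The condition then holds for every channel of a negative ion, and for every channel of a neutral target whose first ionization potential is at least 13.6 eV. For a first ionization potential of 9 eV it holds for all channels below 250 eV.

The theorem has definite limits. It concerns a static field, so it does not cover excitation by recollision in a multicycle pulse. It is asymptotic, and gives no numerical error bound at a particular intensity. Nor does it say that correlation is unimportant: the coupling changes $g_m$, and so can change the size and orientation dependence of the yield, as found numerically in [5].

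### 4.6 The phase left by correlation

A real orbital has a real asymptotic coefficient on the real axis, whenever that coefficient exists. The coefficient (4.11) can be complex. We compute its imaginary part for real orbitals and couplings, with $M_m=0$ and with the Coulomb attraction omitted as in [3], so that $Z=0$.

Here $\Phi_0=\sqrt{\kappa/2\pi}\,e^{-\kappa\xi/2}$. We write $g_m=2\sqrt{2\pi/\kappa}\;C_m$, so that an uncoupled orbital would behave as $C_me^{-\kappa r}/r$ along the $+z$ axis.

Let $\varphi=\langle\Phi_0,\psi_m\rangle$ and $\mathcal S=\sum_nV_{mn}\psi_n$. The field-free equation gives

$$
\frac{d}{d\eta}\Big[\eta\, e^{\kappa\eta/2}\Big(\varphi'-\frac\kappa2\varphi\Big)\Big]=e^{\kappa\eta/2}\langle\Phi_0,r\mathcal S\rangle .
$$

The bracket is real at $R$. By (4.3) and (4.11) it tends to $-\kappa g_m$ at $R+i\infty$. Schwarz reflection then yields, to all orders,

$$
\operatorname{Im}g_m=\frac{i}{2\kappa}\int_{R-i\infty}^{R+i\infty}e^{\kappa\eta/2}\langle\Phi_0,r\mathcal S\rangle\,d\eta .
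\tag{4.13}
$$

To first order we insert uncoupled orbitals into $\mathcal S$. A multipole $\lambda$ acting on a partial wave $l$ of channel $n$ has the azimuthal average

$$
\bar{\mathcal S}=\Theta(\cos\theta)\,e^{-\kappa_nr}\sum_{j=0}^l\frac{c_j}{r^{\lambda+2+j}},\qquad c_j=\frac{(l+j)!}{j!\,(l-j)!\,(2\kappa_n)^j},
$$

where the polynomial $\Theta$ contains the moment and the angular factors.

At fixed $\xi$ we have $\cos\theta=1-\xi/r$, so the only singularity in (4.13) is a pole at $r=0$. If $\kappa_n\ge\kappa$, the contour closes to the right and gives zero. Otherwise it closes to the left, and

$$
\operatorname{Im}C_m=-\pi\int_0^\infty e^{-\kappa\xi}\operatorname*{Res}_{r=0}\big[e^{\kappa r}r\bar{\mathcal S}\big]\,d\xi .
$$

A term $(1-\cos\theta)^Nr^{-\lambda-1-j}e^{-\kappa_nr}$ of $r\bar{\mathcal S}$ contributes to this integral

$$
\frac{N!\,(\kappa-\kappa_n)^{N+\lambda+j}}{\kappa^{N+1}(N+\lambda+j)!}
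=\int_{\kappa_n/\kappa}^1(1-x)^N\frac{(\kappa x-\kappa_n)^{\lambda+j-1}}{(\lambda+j-1)!}\,dx .
$$

Summing the terms gives

$$
\operatorname{Im}C_m=-\pi\int_{\kappa_n/\kappa_m}^1\Theta(x)\sum_{j=0}^l c_j\frac{(\kappa_mx-\kappa_n)^{\lambda+j-1}}{(\lambda+j-1)!}\,dx .
\tag{4.14}
$$

For a dipole, the sum is the Legendre polynomial $P_l(\kappa_mx/\kappa_n)$. The result does not depend on $R$ or on the inner-region orbital of channel $m$. It involves only the thresholds, the transition moment and the tail of the lower channel.

### 4.7 An example: carbon dioxide

We return to the case studied in [3, 4]: CO$_2$ aligned with the field and ionized into the B $\Sigma_u$ state, which a perpendicular dipole couples to X $\Pi_g$. We take $I_{\rm X}=0.5064$ and $I_{\rm B}=0.6644$ from [4].

For $Z=1$ we have $\delta\le1/\kappa_{\rm X}-1/\kappa_{\rm B}<0.13$, whichever further ionic states are included. The exit term of section 4.1 would give channel B the same exponential as channel X. By the theorem, its exponential is smaller by

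$$
\exp\Big[-\frac{2(\kappa_{\rm B}^3-\kappa_{\rm X}^3)}{3F}\Big]\approx e^{-0.34/F}.
$$

The ring predicted from the exit has the profile $(1-\frac12\tau p_\perp^2)e^{-\tau p_\perp^2/2}$. This is an equal superposition of the Laguerre functions $j=0$ and $j=1$ of that width. In the outgoing wave, provided $g_{\rm B}\ne0$, all modes with $j\ge1$ together have relative weight $O(F^x)$ for every $x<1$.

The interaction does leave a phase. In the short-range model of section 4.6, take the two X orbitals to be $l=2$ waves with leading tails $C_{\rm X}(xz/r^3)e^{-\kappa_{\rm X}r}$ and $C_{\rm X}(yz/r^3)e^{-\kappa_{\rm X}r}$. Their couplings to B are $d_{\rm BX}\,x/r^3$ and $d_{\rm BX}\,y/r^3$. Then $\Theta(x)=d_{\rm BX}C_{\rm X}\,x(1-x^2)$, and (4.14) gives, to first order,

$$
\operatorname{Im}C_{\rm B}=-\frac\pi8\,d_{\rm BX}C_{\rm X}\Big(1-\frac{I_{\rm X}}{I_{\rm B}}\Big)^2\Big(1+\frac{I_{\rm B}}{I_{\rm X}}\Big)\approx-0.051\,d_{\rm BX}C_{\rm X}.
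$$

This number omits the Coulomb attraction and is only illustrative for the neutral molecule. It shows that the coefficient is truly complex, so that correlation contributes a field-independent term to the relative ionization phase of the two channels.
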